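# A one-page proof of the limit law for longest increasing subsequences of random words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Houdré and Litherland found the limit law of the longest weakly increasing subsequence of an i.i.d. word over a finite or countable alphabet. The main difficulty is to show that only the most probable letters matter. We do this with one exact computation, comparing each monotone path with its projection onto those letters. The theorem then follows from a single application of Donsker's theorem. The uniform, non-uniform and countable cases are treated together.

## 1. The theorem

Let $X_1,X_2,\dots$ be i.i.d. letters in $\{1,2,\dots\}$, with $p_a=\mathbb P(X_1=a)$. Zero probabilities are allowed, so finite alphabets are included. Put $p=\max_a p_a$. The letters of probability $p$ are called *top letters*, and they form a finite set $T=\{a_1<\dots<a_k\}$. Let $L_n$ be the maximal length of a weakly increasing subsequence of $X_1,\dots,X_n$.

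For a bounded path $w:[0,1]\to\mathbb R^k$, set

$$
\Phi(w)=\sup_{0=t_0\le t_1\le\dots\le t_k=1}\ \sum_{j=1}^k\bigl(w^j(t_j)-w^j(t_{j-1})\bigr).
$$

Let $B$ be a standard Brownian motion in $\mathbb R^k$, and write

$$
\bar B=\frac1k\sum_{j=1}^kB^j,\qquad Z_k=\bar B(1),\qquad H_k=\Phi(B)-Z_k .
$$

**Theorem** (Houdré–Litherland [5]). *As $n\to\infty$,*

$$
\frac{L_n-np}{\sqrt n}\ \Longrightarrow\ \sqrt p\,\Bigl(\sqrt{1-kp}\;Z_k+H_k\Bigr).
$$

This is Theorem 5.1 of [5] for countable alphabets, and Theorem 3.1 and Proposition 4.1 of [5] for finite ones. We use the numbering of the 2006 arXiv version. Section 4 translates between the different ways of writing the limit.

## 2. Earlier proofs, and what is new

For finite alphabets, the limit was first found in random-matrix form. The uniform case is due to Kerov [8], Tracy and Widom [9], and Johansson [7], and the non-uniform case to Its, Tracy and Widom [6]. These proofs use the RSK correspondence and asymptotics of exact formulas. The functional $\Phi(B)$ is due to Glynn and Whitt [11].

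Let $L_n^*\le L_n$ be the maximal length of a weakly increasing subsequence that uses only top letters. The work in a probabilistic proof is to show that $L_n-L_n^*$ is negligible. The following approaches are known.

- Houdré and Litherland [5] write $L_n$ as the maximum of a fluctuation term plus a large drift. They show that the maximizers approach the zero-drift set, and then estimate the cost of moving them into it. For countable alphabets, they squeeze the word between a capped word and a reduced word of random length, condition on that length, and take a second limit. The recent extension to Markov words by Houdré and Kidonakis [4] also uses zero-drift paths and a sandwich between capped and reduced words.
- Breton and Houdré [1] compare $L_n$ with $L_n^*$ for growing alphabets, assuming that the second largest probability is very small.
- Deslandes and Houdré [3, Lemma 2.3] give the most direct estimate I know for general finite alphabets: $L_n-L_n^*=O(\log^2n)$ with high probability. They control every letter count in every window by Bernstein's inequality and transfer the time spent on other letters to a top letter. They then balance drift against fluctuation, using Cauchy–Schwarz and an optimization.
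- Bufetov [2] proves $\mathbb E(L_n-L_n^*)=O(1)$, also for infinite alphabets, when the nonzero probabilities are distinct, so that $k=1$. He uses RSK to reorder the alphabet.

The contribution of this note is the following inequality and its proof.

**Lemma.** *There are $\theta>1$ and an integer $m$, depending only on the law of $X_1$, such that for all $n$,*

$$
\mathbb E\,\theta^{\,L_n-L_n^*}\le (n+1)^{m-1}.
$$

The proof uses only independence and the expectation of a random variable with three values. It needs no localization of maximizers, compactness argument, modulus of continuity or RSK. The countable case needs no reduced word and no second limit.

The idea is to subtract before taking a union bound. A union bound over the scores of all monotone paths loses a term of order $\sqrt{n\log n}$, which is too much. We first subtract from each score the score of the projected path. The top steps then cancel exactly, every other step has negative mean, and the union bound loses only $O(\log n)$.

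The last-passage representation, the capping of the alphabet and the use of Donsker's theorem come from [5]. The exponential weight is de Moivre's, from the gambler's ruin problem.

Apart from elementary facts about weak convergence, the only result we quote is the following.

**Donsker's theorem** (see [10, §4.3]). *If $\eta_1,\eta_2,\dots$ are i.i.d. centered vectors in $\mathbb R^k$ with covariance matrix $\Sigma$, possibly singular, then $t\mapsto n^{-1/2}\sum_{i\le nt}\eta_i$ converges in law in the Skorokhod space $D([0,1],\mathbb R^k)$ to a Brownian motion with covariance $t\Sigma$.*

## 3. The proof

### Proof of the Lemma

Fix $m$ with $\mathbb P(X_1\ge m)<p$, and put $Y_i=\min(X_i,m)$. This leaves the occurrences of top letters unchanged. Each of the finitely many other values of $Y_1$ has probability less than $p$. So we can fix $\theta>1$ with

$$
\mathbb P(Y_1=a)\le p/\theta\qquad\text{for all }a\notin T .
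$$

A *staircase* is a nondecreasing map $f:\{1,\dots,n\}\to\{1,\dots,m\}$. It is determined by how often it takes each of the values $1,\dots,m-1$, so there are at most $(n+1)^{m-1}$ staircases. The *score* of $f$ is

$$
S(f)=\#\{i\le n:\ Y_i=f(i)\}.
$$

A subsequence of $Y$ is weakly increasing exactly when it lies along a staircase, and capping preserves weak increase. Hence

$$
L_n\le\max_f S(f),\qquad L_n^*=\max_{f\text{ with values in }T}S(f). \tag{1}
$$

Let $\pi(a)$ be the top letter nearest to $a$, taking the smaller one in a tie. The map $\pi$ is nondecreasing, so $\pi\circ f$ is a staircase with values in $T$. By (1),

$$
L_n-L_n^*\le\max_f\bigl(S(f)-S(\pi\circ f)\bigr)=\max_f\sum_{i=1}^n\xi_i(f(i)),
$$

where

$$
\xi_i(a)=\mathbf 1\{Y_i=a\}-\mathbf 1\{Y_i=\pi(a)\}.
$$

If $a\in T$, then $\xi_i(a)=0$. If $a\notin T$, then

$$
\mathbb E\,\theta^{\xi_i(a)}=1+(\theta-1)\bigl(\mathbb P(Y_1=a)-p/\theta\bigr)\le1 .
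$$

Bounding the maximum by a sum and using independence, we get

$$
\mathbb E\,\theta^{L_n-L_n^*}\le\sum_f\prod_{i=1}^n\mathbb E\,\theta^{\xi_i(f(i))}\le(n+1)^{m-1}.\qquad\blacksquare
$$

### Proof of the Theorem

We have $L_n-L_n^*\ge0$, and the Lemma and Jensen's inequality give $\mathbb E(L_n-L_n^*)=O(\log n)$. It therefore suffices to prove the theorem for $L_n^*$.

Put

$$
W_n^j(t)=\frac1{\sqrt n}\sum_{i\le nt}\bigl(\mathbf 1\{X_i=a_j\}-p\bigr),\qquad 1\le j\le k .
$$

The staircases with values in $T$ are exactly those given by $f(i)=a_j$ for $nt_{j-1}<i\le nt_j$, with $0=t_0\le\dots\le t_k=1$. So (1) gives the identity

$$
\frac{L_n^*-np}{\sqrt n}=\Phi(W_n).
$$

The map $\Phi$ is Lipschitz for the uniform norm and invariant under increasing homeomorphisms of $[0,1]$. Hence it is continuous on the Skorokhod space. By Donsker's theorem, $\Phi(W_n)\Rightarrow\Phi(W)$, where $W$ is a Brownian motion with

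$$
\operatorname{Cov}\bigl(W^j(1),W^l(1)\bigr)=p\,\delta_{jl}-p^2 .
$$

Let $c=\sqrt{1-kp}$. We may take $W^j=\sqrt p\,\bigl(B^j+(c-1)\bar B\bigr)$, since the covariance of this process at time $1$ is $p\bigl(\delta_{jl}+(c^2-1)/k\bigr)=p\,\delta_{jl}-p^2$. The increments of the common term $\bar B$ telescope in $\Phi$, so

$$
\Phi(W)=\sqrt p\,\bigl(\Phi(B)+(c-1)Z_k\bigr)=\sqrt p\,\bigl(cZ_k+H_k\bigr).\qquad\blacksquare
$$

## 4. The limit in the coordinates of [5]

The proof is complete. This section checks that our limit agrees with the expressions in [5], which use differences of adjacent coordinates.

Let $w$ be a path in $\mathbb R^d$ with $w(0)=0$, and put $u^r=w^r-w^{r+1}$. For $0=t_0\le\dots\le t_d=1$, summation by parts gives

$$
\sum_{r=1}^d\bigl(w^r(t_r)-w^r(t_{r-1})\bigr)-\frac1d\sum_{r=1}^dw^r(1)
=\sum_{r=1}^{d-1}u^r(t_r)-\frac1d\sum_{r=1}^{d-1}r\,u^r(1). \tag{2}
$$

**The variable $H_k$.** Take $d=k$ and $w=B$, and put $\tilde B^r=(B^r-B^{r+1})/\sqrt2$. Maximizing (2) gives

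$$
H_k=\sqrt2\,\Bigl(-\frac1k\sum_{r=1}^{k-1}r\tilde B^r(1)+\max_{0\le t_1\le\dots\le t_{k-1}\le1}\ \sum_{r=1}^{k-1}\tilde B^r(t_r)\Bigr).
$$

The covariance matrix of $\tilde B(1)$ is tridiagonal, with $1$ on the diagonal and $-1/2$ beside it. So this is the definition of $H_k$ in [5, Theorem 4.1]. The Gaussian processes $\tilde B$ and $\bar B$ are uncorrelated, so $H_k$ and $Z_k$ are independent.

**Theorem 3.1 of [5].** Let the alphabet be $\{1,\dots,d\}$, with all $p_r\in(0,1)$. Let $V$ be a Brownian motion with covariance $t(p_r\delta_{rs}-p_rp_s)$. Then $\sum_rV^r=0$, and $(V^{a_1},\dots,V^{a_k})$ has the law of $W$. This time put

$$
\mu_r=p_r-p_{r+1},\qquad\sigma_r^2=p_r+p_{r+1}-\mu_r^2,\qquad\tilde B^r=(V^r-V^{r+1})/\sigma_r .
$$

Take $w=V$ in (2), and maximize subject to $t_r=t_{r-1}$ for all $r\notin T$. This gives

$$
\Phi(W)\ \overset{d}{=}\ -\frac1d\sum_{r=1}^{d-1}r\sigma_r\tilde B^r(1)+\max_{\substack{0=t_0\le\dots\le t_d=1\\ t_r=t_{r-1}\text{ for }r\notin T}}\ \sum_{r=1}^{d-1}\sigma_r\tilde B^r(t_r).
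$$

Each $\tilde B^r$ is a standard Brownian motion, and for $r<s$ the correlation is

$$
\rho_{r,s}=-\frac{p_s\mathbf 1\{s=r+1\}+\mu_r\mu_s}{\sigma_r\sigma_s}.
$$

This is the limit in [5, Theorem 3.1]. The 2006 statement has a misplaced fraction bar in $\rho_{r,r\pm1}$; the value above is the one computed at the end of its proof.

## 5. A by-product: arbitrary laws with an atom

The same proof covers real-valued letters, whose atoms may be dense and whose law may have a continuous part. It also gives a bound that does not involve the size of the alphabet. We only need to replace capping by a merging of intervals, a device also used in [2].

**Proposition.** *Let the $X_i$ be i.i.d. real random variables whose largest atom has mass $p>0$, attained at exactly $k$ points. Let $q<p$ be the largest mass of any other point, and put $\theta=p/\max(q,p/2)$. Then*

$$
\mathbb E\,\theta^{L_n-L_n^*}\le(n+1)^{4/p}\qquad\text{for all }n,
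$$

*and the conclusion of the Theorem holds.*

*Proof.* Put

$$
G(x)=\mathbb P(X_1<x)+\tfrac12\mathbb P(X_1=x),\qquad g(x)=1+\lfloor4G(x)/p\rfloor .
$$

The map $g$ is nondecreasing, with values in $\{1,\dots,m\}$, where $m=1+\lfloor4/p\rfloor$. If $x<y$ and $g(x)=g(y)$, then

$$
\mathbb P(x\le X_1\le y)\le2\bigl(G(y)-G(x)\bigr)<p/2 .
$$

So each nonempty level set of $g$ is either a single point or an interval of mass at most $p/2$. In particular, each top letter is alone in its level set, and every other level set has mass at most $p/\theta$.

The proof of the Lemma now applies with $Y_i=g(X_i)$ and with $g(T)$ in place of $T$. The proof of the Theorem is unchanged. $\blacksquare$

Every countable totally ordered set embeds in $\mathbb R$ with its order preserved. The Theorem therefore holds for countable alphabets of any order type.
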